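\documentclass[11pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\esup}{\operatorname*{ess\,sup}}
\newcommand{\einf}{\operatorname*{ess\,inf}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\sgn}{\mathrm{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\large{A short proof of the cutoff Sobolev inequality for $p$-energies\\ from the elliptic Harnack inequality and capacity bounds}}
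\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $p>1$ and consider a $p$-energy on a volume doubling metric measure space. M.~Yang showed that, under three auxiliary hypotheses, the cutoff Sobolev inequality follows from the elliptic Harnack inequality and two-sided capacity bounds. We give a short variational proof of this theorem, which uses no Wolff potentials, Riesz measures or boundary regularity. The proof also shows that all three auxiliary hypotheses can be dropped.
\end{abstract}

\section{Introduction}

Local estimates for elliptic equations on $\mathbb{R}^d$ are usually obtained with a cutoff function $\phi$ between two balls of radii $r$ and $2r$, and the bound $|\nabla\phi|\lesssim 1/r$ controls the resulting error term $\int|f|^p|\nabla\phi|^p\dd x$. On fractals, energy measures are often singular and no such pointwise bound is available. The cutoff Sobolev inequality $\text{CS}(\Psi)$, which goes back to Barlow and Bass \cite{BB04} and was simplified by Andres and Barlow \cite{AB15}, asks instead for a direct estimate of the error term. For strongly local regular Dirichlet forms on volume doubling spaces, heat kernel theory gives
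\begin{equation}\label{eq_equiv}
\text{EHI}+\text{cap}(\Psi)\Leftrightarrow\text{PI}(\Psi)+\text{CS}(\Psi),
\end{equation}
where EHI, $\text{cap}(\Psi)$ and $\text{PI}(\Psi)$ stand for the elliptic Harnack inequality, the two-sided capacity bounds and the Poincar\'e inequality; see \cite{BBK06,GH14,GHL15}.

For nonlinear $p$-energies, the main theorem of Yang \cite[Theorem 2.1]{Yan25d} is the implication
\begin{equation}\label{eq_impl}
\text{EHI}+\text{cap}(\Psi)\Rightarrow\text{CS}(\Psi),
\end{equation}
under three auxiliary hypotheses: lower semi-continuity of superharmonic functions (LSC), positivity of the bottom of the spectrum of bounded open sets (BSP), and either linear local connectedness (LLC) or a Harnack inequality on annuli ($\text{EHI}_{\text{ann}}$). That proof develops Riesz measures, dual descriptions of capacity and a Wiener test, approximates balls by regular sets, and then establishes two-sided Wolff potential estimates by the method of Trudinger and Wang \cite{TW02}. A second route has since become available. Under the same hypotheses, Yang \cite{Yan26} obtained a Faber--Krahn inequality and $\text{PI}(\Psi)$, and Eriksson-Bique \cite{Eri26} proved by Whitney blending that $\text{PI}(\Psi)$ and the capacity upper bound imply $\text{CS}(\Psi)$; see Anttila \cite{Ant25} for an earlier criterion of this kind. This route also starts from the Wolff potential estimates of \cite{Yan25d}, and we know of no earlier proof of (\ref{eq_impl}) for general $p$ that avoids them.

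Here we prove (\ref{eq_impl}) directly, and without the auxiliary hypotheses; see Theorem \ref{thm_main}. The proof rests on one observation, Lemma \ref{lem_key}: if $u$ is superharmonic, then a single application of EHI produces a function with zero boundary values whose energy is controlled by the \emph{local} energy of $u$, and which is at least $a-\einf_Bu$ on $B\cap\{u\ge a\}$. Inserting this function into the capacity lower bound and summing over scales gives the Faber--Krahn inequality. Inserting it into the Faber--Krahn inequality, with $\log u$ in place of $u$, gives a lemma of growth. The cutoff function is then a truncation of the minimizer of a penalized energy.

Several ingredients are borrowed. Harmonic replacement is combined with EHI in \cite{TW02,Yan25d}. Closest to Lemma \ref{lem_key} is the argument of Elenius and Kinnunen \cite{EK26}, adapted in \cite{Yan26}, which derives the Poincar\'e inequality from EHI by applying the Faber--Krahn inequality to the difference between a function and its harmonic replacement. Summing the increments of infima over dyadic balls is familiar from Kilpel\"ainen and Mal\'y \cite{KM92}, and the logarithmic energy estimate is Moser's \cite{Mos61}. The last step, in which an equation with bounded right-hand side is tested against $u|f|^p$, follows \cite{AB15,GHL15,Yan25d}. What we add is the use of Lemma \ref{lem_key} to estimate superharmonic functions by their energy measures instead of their Riesz measures. This removes the need for the potential theory listed above.

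We fix $p\in(1,+\infty)$. We write $a\lesssim b$, or $b\gtrsim a$, if $a\le Cb$ with $C$ depending only on $p$ and the constants in the hypotheses. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $a_+=a\vee0$. Relations between functions hold almost everywhere with respect to the reference measure, unless we say otherwise.

\section{Statement of main results}\label{sec_statement}

We work under the standing assumptions of \cite{Yan25d}. Thus $(X,d)$ is an unbounded complete separable metric space whose balls $B(x,r)=\{y:d(x,y)<r\}$ are relatively compact, and $m$ is a Radon measure with full support. Put $V(x,r)=m(B(x,r))$, and $KB=B(x,Kr)$ if $B=B(x,r)$. The chain condition is always in force: for some $C_{cc}>0$, any $x,y\in X$ can be joined, for each $n\ge1$, by points $x=x_0,x_1,\ldots,x_n=y$ with
\begin{equation*}\label{eq_CC}\tag*{CC}
d(x_{j-1},x_j)\le C_{cc}\,d(x,y)/n,\qquad 1\le j\le n.
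\end{equation*}
The scaling function $\Psi$ is a homeomorphism of $[0,+\infty)$ which, for some $C_\Psi>1$ and $0<\beta_*\le\beta^*$, satisfies
\begin{equation}\label{eq_Psi}
C_\Psi^{-1}(R/r)^{\beta_*}\le\Psi(R)/\Psi(r)\le C_\Psi(R/r)^{\beta^*},\qquad 0<r\le R.
\end{equation}
The volume doubling condition requires a constant $C_{VD}$ with
\begin{equation*}\label{eq_VD}\tag*{VD}
V(x,2r)\le C_{VD}V(x,r),\qquad x\in X,\ r>0.
\end{equation*}

Let $(\cE,\cF)$ be a $p$-energy. This means that $\cF$ is a dense subspace of $L^p(X;m)$, that $\cE^{1/p}$ is a semi-norm on $\cF$, and that the following hold.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $\cF$ is complete for the norm $\cE(\cdot)^{1/p}+\lVert\cdot\rVert_p$. Convergence and closure in $\cF$ refer to this norm.
\item (Markovian property) If $\theta$ is $1$-Lipschitz, $\theta(0)=0$ and $f\in\cF$, then $\theta(f)\in\cF$ and $\cE(\theta(f))\le\cE(f)$.
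\item $\cF\cap C_c(X)$ is dense both in $\cF$ and, for the uniform norm, in $C_c(X)$.
\item $\cE(f+g)=\cE(f)+\cE(g)$ whenever $f,g\in\cF$ are compactly supported and $g$ is constant near $\mathrm{supp}(f)$.
\item (Clarkson's inequality) $\cE(f+g)+\cE(f-g)$ is at least $2(\cE(f)^{\frac1{p-1}}+\cE(g)^{\frac1{p-1}})^{p-1}$ if $p\le2$, and at most this quantity if $p\ge2$.
\item If $f,g\in\cF$ are bounded, then $fg\in\cF$ and $\cE(fg)^{1/p}\le\lVert f\rVert_\infty\cE(g)^{1/p}+\lVert g\rVert_\infty\cE(f)^{1/p}$.
\end{enumerate}
For a bounded open set $U$, let $\cF(U)$ be the closure of $\cF\cap C_c(U)$. The proof of the main theorem takes from the literature only the following basic facts. They hold for every $p$-energy and involve neither Harnack inequalities nor capacity bounds.

\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F_min} $\cF$ is reflexive \cite[Proposition 3.13]{KS24}. Hence, if $\cK\subseteq\cF$ is non-empty, closed, convex and bounded in $L^p$, and $\ell$ is a continuous affine functional on $L^p$, then $\cE+\ell$ attains its minimum on $\cK$.

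\item\label{F_meas} Each $f\in\cF$ has an energy measure $\Gamma(f)$ of total mass $\cE(f)$. For each Borel set $E$, $\Gamma(\cdot)(E)^{1/p}$ is a semi-norm satisfying Clarkson's inequality, and $\Gamma(f)(E)=\Gamma(g)(E)$ if $f,g\in\cF\cap C_c(X)$ differ by a constant on $E$ \cite[Theorem 2.4]{Sas26}. By this locality and weak lower semi-continuity, for all $f,g\in\cF$ and $a\ge0$ we have $\Gamma(f\wedge a)\le\Gamma(f)$ and
\begin{equation}\label{eq_sub}
\cE(f\vee g)+\cE(f\wedge g)\le\cE(f)+\cE(g).
\end{equation}
Likewise, $\Gamma(w)(X\backslash U)=0$ for $w\in\cF(U)$.

\item\label{F_der} The derivative $\Gamma(f;g)=\frac1p\frac{\mathrm{d}}{\mathrm{d}t}\Gamma(f+tg)|_{t=0}$ is a signed measure, whose total mass is denoted by $\cE(f;g)$. It is linear in $g$ and continuous in $(f,g)$ for the total variation norm, $\Gamma(f;f)=\Gamma(f)$, and for bounded Borel functions $\xi,\zeta$,
\begin{equation}\label{eq_Holder}
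\Big|\int_X\xi\zeta\dd\Gamma(f;g)\Big|\le\Big(\int_X|\xi|^{\frac p{p-1}}\dd\Gamma(f)\Big)^{\frac{p-1}p}\Big(\int_X|\zeta|^p\dd\Gamma(g)\Big)^{\frac1p};
\end{equation}
see \cite[Theorem 3.7 and Section 4, in particular Proposition 4.8]{KS24}.

\item\label{F_qe} Each $f\in\cF$ has a quasi-continuous version $\widetilde f$, some sequence in $\cF\cap C_c(X)$ converges to $\widetilde f$ both in $\cF$ and quasi-everywhere (q.e.), and energy measures vanish on sets of zero capacity \cite[Section 8]{Yan25a}. Integrals against energy measures always refer to these versions. Moreover, $\cF(U)=\{f\in\cF:\widetilde f=0\text{ q.e. on }X\backslash U\}$ \cite[Lemma 6.2]{Yan25c}. In particular, $f\in\cF$ lies in $\cF(U)$ if it vanishes near $X\backslash U$, or if $|f|\le|w|$ for some $w\in\cF(U)$.

\item\label{F_chain} For bounded $f,g,h\in\cF$ and $\theta\in C^1(\mathbb{R})$ with $\theta(0)=0$, the chain and Leibniz rules hold \cite[Theorem 2.4]{Sas26}:\footnote{The cited theorem is stated on $\cF\cap C_c(X)$, and the extension is the usual one. Let $f_n\to f$ as in \ref{F_qe}, and let $\theta'$ be bounded. For $w=\theta(f_n)-\theta(f_k)$, expanding $\cE(w;w)$ in its second argument and using (\ref{eq_Holder}) gives $\cE(w)^{1/p}\le\lVert\theta'\rVert_\infty(\cE(f_n-f)^{1/p}+\cE(f_k-f)^{1/p})+\lVert\theta'(f_n)-\theta'(f_k)\rVert_{L^p(\Gamma(f))}$. Hence $\theta(f_n)\to\theta(f)$ in $\cF$. So bounded functions have uniformly bounded approximations whose $C^1$ images and, by polarization, whose products converge in $\cF$. The rules pass to the limit by \ref{F_der} and \ref{F_qe}.}
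\begin{gather*}
\mathrm{d}\Gamma(\theta(f);g)=\sgn(\theta'(f))|\theta'(f)|^{p-1}\dd\Gamma(f;g),\qquad \mathrm{d}\Gamma(f;\theta(g))=\theta'(g)\dd\Gamma(f;g),\\
\mathrm{d}\Gamma(f;gh)=g\dd\Gamma(f;h)+h\dd\Gamma(f;g).
\end{gather*}
\end{enumerate}

A function $u\in\cF$ is superharmonic in $U$ if $\cE(u;\psi)\ge0$ for all non-negative $\psi\in\cF\cap C_c(U)$, or equivalently for all non-negative $\psi\in\cF(U)$. It is harmonic in $U$ if equality always holds. When working in a bounded open set $U$, we read the constant $1$ as a function $\chi\in\cF\cap C_c(X)$ with $0\le\chi\le1$ and $\chi=1$ on $U$. Since $\Gamma(\chi)(U)=0$, for $a\in\mathbb{R}$ we have $\Gamma(a-u)=\Gamma(u)$ on $U$, and $\cE(a-u;\psi)=-\cE(u;\psi)$ for $\psi\in\cF(U)$.

The elliptic Harnack inequality requires constants $C_H,A_H>1$ such that
\begin{equation*}\label{eq_EHI}\tag*{EHI}
\esup_Bu\le C_H\einf_Bu
\end{equation*}
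whenever $B$ is a ball and $u\in\cF$ is non-negative and harmonic in $A_HB$.

Call $\varphi\in\cF$ admissible for $(E_1,E_2)$ if it equals $1$ on an open set containing $E_1$ and $0$ on an open set containing $E_2$, and let $\capa(E_1,E_2)$ be the infimum of $\cE(\varphi)$ over such $\varphi$. The condition $\text{cap}(\Psi)$ requires constants $C_{cap}>0$, $A_{cap}>1$ such that every ball $B=B(x,r)$ satisfies both
\begin{align*}
\capa(B,X\backslash A_{cap}B)&\le C_{cap}V(x,r)/\Psi(r),\label{eq_ucap}\tag*{$\text{cap}(\Psi)_{\le}$}\\
\capa(B,X\backslash A_{cap}B)&\ge C_{cap}^{-1}V(x,r)/\Psi(r).\label{eq_lcap}\tag*{$\text{cap}(\Psi)_{\ge}$}
\end{align*}

A cutoff function for $U\subseteq W$ is a function $\phi\in\cF$ with values in $[0,1]$ which equals $1$ near $\overline U$ and has support in $W$. The cutoff Sobolev inequality requires constants $C_1,C_2>0$, $A_S>1$ such that every ball $B=B(x,r)$ has a cutoff function $\phi$ for $B\subseteq A_SB$ with
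\begin{equation*}\label{eq_CS}\tag*{CS($\Psi$)}
\int_{A_SB}|\widetilde f|^p\dd\Gamma(\phi)\le C_1\int_{A_SB}\dd\Gamma(f)+\frac{C_2}{\Psi(r)}\int_{A_SB}|f|^p\dd m,\qquad f\in\cF.
\end{equation*}

We can now state the theorem.

\begin{theorem}\label{thm_main}
If \ref{eq_VD}, \ref{eq_EHI} and $\text{cap}(\Psi)$ hold, then so does \ref{eq_CS}.
\end{theorem}

\begin{remark}
Theorem \ref{thm_main} contains \cite[Theorem 2.1]{Yan25d}, which has the same setting and conclusion but assumes in addition LSC, BSP, and one of LLC and $\text{EHI}_{\text{ann}}$.
\end{remark}

We record a by-product, for which we do quote results from \cite{Yan25d,Yan26}. Recall that $\text{PI}(\Psi)$ requires constants $C>0$, $A\ge1$ with $\int_B|f-f_B|^p\dd m\le C\Psi(r)\Gamma(f)(AB)$ for all $B=B(x,r)$ and $f\in\cF$, where $f_B$ is the mean of $f$ over $B$.

\begin{corollary}
Under \ref{eq_VD}, the equivalence (\ref{eq_equiv}) holds for every $p>1$.
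\end{corollary}

\begin{proof}
Assume \ref{eq_EHI} and $\text{cap}(\Psi)$. Theorem \ref{thm_main} gives \ref{eq_CS}. By \cite[Proposition 2.3]{Yan26}, $\text{PI}(\Psi)$ follows from \ref{eq_VD}, \ref{eq_EHI} and the inequality in Proposition \ref{prop_FK} below. The reverse implication is part of \cite[Theorem 2.3]{Yan25d}.
\end{proof}

Section \ref{sec_proof} contains the proof of Theorem \ref{thm_main}. One step, which only serves to enlarge the ratio $A_{cap}$ in \ref{eq_lcap}, is deferred to Section \ref{sec_ratio}.

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We start with the observation announced in the introduction.

\begin{lemma}\label{lem_key}
Assume \ref{eq_EHI}. Let $B$ be a ball and $U=A_HB$. Let $u\in\cF$ be non-negative in $X$ and superharmonic in $U$, and let $a\ge\einf_Bu$. Then there is $w\in\cF(U)$ with
$$w\ge a-\einf_Bu\ \text{ on }B\cap\{u\ge a\},\qquad \cE(w)\le(2C_H)^p\,\Gamma(u)(U).$$
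\end{lemma}

\begin{proof}
Put $g=u\wedge a$. By \ref{F_min}, $\cE$ has a minimizer $h$ on $\cK=\{v\in g+\cF(U):0\le v\le g\}$. We claim that $h$ minimizes $\cE$ on all of $g+\cF(U)$, so that $h$ is harmonic in $U$. Let $v\in g+\cF(U)$. Since $(v-u)_+\le|v-g|$, we have $(v-u)_+\in\cF(U)$. Convexity of $\cE$ and superharmonicity of $u$ give
$$\cE(u\vee v)\ge\cE(u)+p\,\cE(u;(v-u)_+)\ge\cE(u),$$
so $\cE(u\wedge v)\le\cE(v)$ by (\ref{eq_sub}). The function $v^*=(u\wedge v\wedge a)_+=(v\wedge g)_+$ satisfies $|v^*-g|\le|v-g|$ and thus lies in $\cK$. Hence $\cE(h)\le\cE(v^*)\le\cE(u\wedge v)\le\cE(v)$, as claimed.

Let $w=C_H(g-h)\in\cF(U)$. The function $a-h$ is non-negative and harmonic in $U$, and $h\le u$. Therefore, on $B\cap\{u\ge a\}$, \ref{eq_EHI} yields
$$w=C_H(a-h)\ge\esup_B(a-h)\ge a-\einf_Bu.$$
Finally, $\Gamma(g-h)$ vanishes outside $U$, so $\Gamma(h)=\Gamma(g)$ there. As $\cE(h)\le\cE(g)$, we get $\Gamma(h)(U)\le\Gamma(g)(U)\le\Gamma(u)(U)$, and hence $\cE(g-h)=\Gamma(g-h)(U)\le2^p\Gamma(u)(U)$.
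\end{proof}

We will use the capacity lower bound in the following form, with $K=3A_H$.

\begin{proposition}\label{prop_ratio}
Assume \ref{eq_VD}, \ref{eq_EHI}, \ref{eq_lcap}, and let $K>1$. There is $C_K>0$ such that, if $B=B(x,r)$, $t\ge0$, and $w\in\cF(KB)$ satisfies $w\ge t$ on $B$, then
$$t^p\le C_K\frac{\Psi(r)}{V(x,r)}\cE(w).$$
\end{proposition}

For $K<A_{cap}$ this is just \ref{eq_lcap}, since $(w/t)_+\wedge1$ is then admissible for $(B,X\backslash A_{cap}B)$ when $t>0$. The general case is deduced from Lemma \ref{lem_key} in Section \ref{sec_ratio}.

Applying Lemma \ref{lem_key} at all small scales around a point leads to the next inequality.

\begin{proposition}[Faber--Krahn inequality]\label{prop_FK}
Assume \ref{eq_VD}, \ref{eq_EHI}, \ref{eq_lcap}. For every ball $B=B(x_0,R)$ and every $f\in\cF(B)$,
$$\int_B|f|^p\dd m\lesssim\Psi(R)\cE(f).$$
\end{proposition}

\begin{proof}
By density and the Markovian property, we may take $f\in\cF\cap C_c(B)$ with $f\ge0$. Put $\Omega=(A_H+1)B$, and let $u$ minimize $\cE$ on $\{v\in\cF(\Omega):f\le v\le\lVert f\rVert_\infty\}$. Then $\cE(u)\le\cE(f)$. For non-negative $\psi\in\cF(\Omega)$ and $t>0$, the function $(u+t\psi)\wedge\lVert f\rVert_\infty$ is a competitor, so $\cE(u+t\psi)\ge\cE(u)$. Thus $u$ is superharmonic in $\Omega$.

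Fix $y\in B$. Put $K=3A_H$, $r_k=2^{-k}R$ and $a_k=\einf_{B(y,r_k)}u$ for $k\ge0$, and $a_{-1}=0$. The sequence $\{a_k\}$ is non-decreasing, and we claim that
\begin{equation}\label{eq_step}
(a_k-a_{k-1})^p\lesssim\Psi(r_k)\frac{\Gamma(u)(B(y,Kr_k))}{V(y,r_k)},\qquad k\ge0.
\end{equation}
For $k=0$, apply Proposition \ref{prop_ratio} to $u\in\cF(\Omega)\subseteq\cF(B(y,KR))$. For $k\ge1$, we have $B(y,A_Hr_{k-1})\subseteq\Omega\cap B(y,Kr_k)$. So Lemma \ref{lem_key}, for the ball $B(y,r_{k-1})$ and the level $a_k$, gives $w\in\cF(B(y,Kr_k))$ with $w\ge a_k-a_{k-1}$ on $B(y,r_k)$ and $\cE(w)\lesssim\Gamma(u)(B(y,Kr_k))$. Applying Proposition \ref{prop_ratio} to $w$ proves (\ref{eq_step}).

Since $f$ is continuous and $u\ge f$, it follows that
$$f(y)\le\lim_{k\to+\infty}a_k\lesssim\sum_{k=0}^{+\infty}\Psi(r_k)^{1/p}\left(\frac{\Gamma(u)(B(y,Kr_k))}{V(y,r_k)}\right)^{1/p},\qquad y\in B.$$
For each $r>0$, Fubini's theorem and \ref{eq_VD} give
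$$\int_X\frac{\Gamma(u)(B(y,Kr))}{V(y,r)}\,m(\mathrm{d}y)=\int_X\int_{B(z,Kr)}\frac{m(\mathrm{d}y)}{V(y,r)}\,\Gamma(u)(\mathrm{d}z)\lesssim\cE(u).$$
By Minkowski's inequality and (\ref{eq_Psi}), we conclude that
$$\lVert f\rVert_p\lesssim\sum_{k=0}^{+\infty}\Psi(r_k)^{1/p}\cE(u)^{1/p}\lesssim\Psi(R)^{1/p}\cE(f)^{1/p}.$$
\end{proof}

For the rest of this section, assume \ref{eq_VD}, \ref{eq_EHI}, $\text{cap}(\Psi)$, and put $A=A_HA_{cap}$. By \ref{eq_ucap}, \ref{eq_VD} and truncation, there is $C_0>0$ such that each ball $B=B(x_0,R)$ admits a function $\eta$ with
\begin{equation}\label{eq_eta}
\eta\in\cF(AB),\qquad0\le\eta\le1,\qquad\eta=1\text{ on }A_HB,\qquad\cE(\eta)\le C_0\frac{m(B)}{\Psi(R)}.
\end{equation}

Next we apply Lemma \ref{lem_key} at a single scale, to a logarithm.

\begin{proposition}[Lemma of growth]\label{prop_growth}
There is $\delta\in(0,\frac12)$ with the following property. If $B$ is a ball, $u\in\cF$ is bounded and non-negative in $X$ and superharmonic in $AB$, and $m(B\cap\{u\ge\frac12\})\ge\frac12m(B)$, then $u\ge\delta$ on $B$.
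\end{proposition}

\begin{proof}
Let $R$ be the radius of $B$ and $b=\einf_Bu$. We may suppose that $b<\frac12$. For $\varepsilon>0$, put $v=\log(1+u/\varepsilon)\in\cF$. If $\psi\in\cF(AB)$ is bounded and non-negative, then so is $(u+\varepsilon)^{1-p}\psi\in\cF(AB)$, and \ref{F_chain} gives
\begin{align*}
0\le\cE(u;(u+\varepsilon)^{1-p}\psi)&=\int_X(u+\varepsilon)^{1-p}\dd\Gamma(u;\psi)-(p-1)\int_X\psi(u+\varepsilon)^{-p}\dd\Gamma(u)\\
&=\cE(v;\psi)-(p-1)\int_X\psi\dd\Gamma(v).
\end{align*}
In particular, $v$ is superharmonic in $AB$. Taking $\psi=\eta^p$ with $\eta$ from (\ref{eq_eta}) and using (\ref{eq_Holder}), we also get
$$(p-1)\int_X\eta^p\dd\Gamma(v)\le p\int_X\eta^{p-1}\dd\Gamma(v;\eta)\le p\Big(\int_X\eta^p\dd\Gamma(v)\Big)^{\frac{p-1}p}\cE(\eta)^{\frac1p},$$
whence $\Gamma(v)(A_HB)\le(\frac p{p-1})^p\cE(\eta)\lesssim m(B)/\Psi(R)$.

Lemma \ref{lem_key}, applied to $v$ at the level $\log(1+\frac1{2\varepsilon})$, now gives $w\in\cF(A_HB)$ with $\cE(w)\lesssim m(B)/\Psi(R)$ and $w\ge\log\frac{1/2+\varepsilon}{b+\varepsilon}$ on $B\cap\{u\ge\frac12\}$. By Proposition \ref{prop_FK},
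$$\frac{m(B)}2\left(\log\frac{1/2+\varepsilon}{b+\varepsilon}\right)^p\le\int_{A_HB}|w|^p\dd m\lesssim\Psi(R)\cE(w)\lesssim m(B).$$
So the logarithm is at most a constant $C>0$ independent of $B$, $u$ and $\varepsilon$. As $\varepsilon\downarrow0$, we obtain $b\ge\frac12e^{-C}=:\delta$.
\end{proof}

It remains to construct the cutoff function.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Given $B(x_0,r)$, put $R=2r$, $B=B(x_0,R)$ and $\lambda=4C_0/\Psi(R)$. By \ref{F_min}, the functional
$$J(v)=\cE(v)+\lambda\int_B(1-v)\dd m$$
has a minimizer $u$ on $\{v\in\cF(AB):0\le v\le1\}$. Comparison with $\eta$ from (\ref{eq_eta}) shows that
$$\frac\lambda2\,m(B\cap\{u<\tfrac12\})\le J(u)\le J(\eta)=\cE(\eta)\le\frac\lambda4\,m(B),$$
so $u\ge\frac12$ on at least half of $B$. For non-negative $\psi\in\cF(AB)$ and $t>0$, comparison with $(u+t\psi)\wedge1$ and with $(u-t\psi)_+$ gives, by the Markovian property,
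$$\cE(u)\le\cE(u+t\psi),\qquad\cE(u)\le\cE(u-t\psi)+\lambda t\int_B\psi\dd m.$$
Letting $t\downarrow0$, we arrive at the Lewy--Stampacchia type inequality
\begin{equation}\label{eq_LS}
0\le\cE(u;\psi)\le\frac\lambda p\int_B\psi\dd m.
\end{equation}
By the first inequality, Proposition \ref{prop_growth} applies, and $u\ge\delta$ on $B$. Hence $\phi=(u/\delta)\wedge1$ is a cutoff function for $B(x_0,r)\subseteq B(x_0,3Ar)$, and $\Gamma(\phi)\le\delta^{-p}\Gamma(u)$.

Let $f\in\cF\cap C_c(X)$ and $I=\int_X|f|^p\dd\Gamma(u)<+\infty$. We use \ref{F_chain}, then (\ref{eq_LS}) with $\psi=u|f|^p$ together with (\ref{eq_Holder}) and $0\le\widetilde u\le1_{AB}$ q.e., and finally Young's inequality:
\begin{align*}
I&=\cE(u;u|f|^p)-p\int_Xu\,\sgn(f)|f|^{p-1}\dd\Gamma(u;f)\\
&\le\frac\lambda p\int_B|f|^p\dd m+pI^{\frac{p-1}p}\Gamma(f)(AB)^{\frac1p}\\
&\le\frac\lambda p\int_B|f|^p\dd m+\frac{p-1}pI+p^{p-1}\Gamma(f)(AB).
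\end{align*}
Consequently,
$$\delta^p\int_X|f|^p\dd\Gamma(\phi)\le I\le p^p\,\Gamma(f)(AB)+\frac{4C_0}{\Psi(r)}\int_B|f|^p\dd m.$$
By \ref{F_qe} and Fatou's lemma, the inequality between the outer terms extends to all $f\in\cF$, with $\widetilde f$ on the left. This is \ref{eq_CS} with $A_S=3A$.
\end{proof}

\section{Proof of Proposition \ref{prop_ratio}}\label{sec_ratio}

For $p=2$, capacity comparisons of this kind are derived from \ref{eq_EHI} by means of Green functions; see \cite[Section 3]{BM18}. Here we pick a small ball of large capacity in each of the sets $\{w\ge t\}$ and $\{w=0\}$, apply Lemma \ref{lem_key} around both, and join them by a Harnack chain.

\begin{proof}[Proof of Proposition \ref{prop_ratio}]
Constants in this proof may depend on $K$. After scaling and truncation, we may assume that $t=1$ and $0\le w\le1$. Put
$$M=A_H+2,\qquad L=2A_HM,\qquad s=\frac{1\wedge(A_{cap}-1)}{2L}\,r.$$

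Firstly, we choose the two small balls. For any $z\in X$, by \ref{eq_VD}, the ball $B(z,r/2)$ is covered by boundedly many balls $B(y,s)$ with $y\in B(z,r/2)$. The maximum of $[0,1]$-valued admissible functions for the pairs $(B(y,s),X\backslash B(y,Ls))$ is admissible for $(B(z,r/2),X\backslash B(z,A_{cap}r/2))$. By (\ref{eq_sub}) and \ref{eq_lcap}, one of these pairs therefore has capacity $\gtrsim V(z,r)/\Psi(r)$. We apply this to $z=x$, and to a point $z$ with $(K+1)r\le d(x,z)\le(K+2)r$, which exists by \ref{eq_CC} because $X$ is unbounded. In view of \ref{eq_VD}, we obtain balls $D_i=B(y_i,s)$, $i=0,1$, such that
\begin{equation}\label{eq_good}
\capa(D_i,X\backslash LD_i)\gtrsim\frac{V(x,r)}{\Psi(r)},\qquad LD_0\subseteq B,\qquad LD_1\subseteq X\backslash KB,
\end{equation}
and $d(y_0,y_1)\le(K+3)r$. By \ref{eq_CC}, there are points $y_0=x_0,x_1,\ldots,x_n=y_1$ with $d(x_{j-1},x_j)<s$ and $n\lesssim1$. Fix a ball $\Omega$ containing $KB$, $LD_1$ and all the balls $B(x_j,A_Hs)$.

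Secondly, let $u_0$ minimize $\cE$ on
$$\{v\in\cF(\Omega):0\le v\le1,\ v=1\text{ on }D_0,\ v=0\text{ on }D_1\},$$
and put $u_1=1-u_0$, with the convention on constants from Section \ref{sec_statement} applied to $\Omega$. Since $w$ is a competitor, $\Gamma(u_1)(\Omega)=\cE(u_0)\le\cE(w)$. For non-negative $\psi\in\cF(\Omega)$ and $\tau>0$, the function $(u_0+\tau\psi)\wedge1$ is a competitor if $\psi=0$ on $D_1$, and $(u_0-\tau\psi)_+$ is one if $\psi=0$ on $D_0$. Hence $u_i$ is superharmonic in every open subset of $\Omega$ disjoint from $D_{1-i}$, and $u_1$ is harmonic in every open subset of $\Omega$ disjoint from $D_0\cup D_1$.

Put $t_i=1-\einf_{MD_i}u_i$. Lemma \ref{lem_key}, applied to $u_i$ on the ball $MD_i$ at the level $1$, gives $w_i\in\cF(\frac L2D_i)$ with $w_i\ge t_i$ on $D_i$ and $\cE(w_i)\lesssim\cE(w)$. If $t_i>0$, then $(w_i/t_i)_+\wedge1$ is admissible for $(D_i,X\backslash LD_i)$. So (\ref{eq_good}) yields
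\begin{equation}\label{eq_ti}
t_i^p\lesssim\frac{\Psi(r)}{V(x,r)}\cE(w),\qquad i=0,1.
\end{equation}

Thirdly, we show that $t_0$ and $t_1$ cannot both be small. The balls $MD_0$ and $MD_1$ are disjoint. Let $l$ be the first index with $x_l\in MD_1$, and $k$ the last index before $l$ with $x_k\in MD_0$. Each of $x_k,\ldots,x_l$ has distance more than $(M-1)s=(A_H+1)s$ from both $y_0$ and $y_1$. Thus $u_1$ is non-negative and harmonic in $B(x_j,A_Hs)$ for $k\le j\le l$. In the list
$$MD_0,\ B(x_k,s),\ \ldots,\ B(x_l,s),\ MD_1,$$
consecutive balls meet in a non-empty open set, which has positive measure. Since $u_1\le t_0$ on $MD_0$ and $u_1\ge1-t_1$ on $MD_1$, repeated use of \ref{eq_EHI} gives
$$1-t_1\le\esup_{B(x_l,s)}u_1\le C_H^{n+1}\einf_{B(x_k,s)}u_1\le C_H^{n+1}t_0.$$
Hence $t_0\vee t_1\gtrsim1$, and (\ref{eq_ti}) completes the proof.
\end{proof}

\end{document}
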